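# Probing ALPs and Light-by-Light Scattering with Crossed Superconducting Resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superconducting cavity driven at several frequencies can detect off-shell axion-like particles (ALPs), and the light-by-light scattering of QED, through the intermodulation they produce. The cavity wall produces the same intermodulation with an amplitude that can be sixteen orders of magnitude larger. We propose to place three pumps and the signal in four open superconducting resonators that share a focus but no mirror. If the stray fields on each mirror are a fraction $\epsilon$ of its own field, the wall amplitude is suppressed by $\epsilon^3$, with no cancellation required. We derive the signal in closed form for light and heavy ALPs. For $\epsilon\lesssim6\times10^{-8}$, and at the heat load of the most ambitious single-cavity proposal, the projected heavy-ALP reach is $g_{a\gamma\gamma}=6.6\times10^{-7}\,{\rm GeV}^{-1}(m_a/{\rm eV})$. This improves on that proposal even when its wall background is ignored. The QED photon flux is $3\times10^5$ times that of a recent proposal with crossed optical resonators. We also prove a sharp upper limit on vacuum four-wave mixing at fixed power, valid for monochromatic free waves of any shape and polarization.

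---

Light pseudoscalars coupled to photons appear in solutions of the strong CP problem and, often in large numbers, in string compactifications [1]. The exchange of such an axion-like particle (ALP) makes electromagnetism nonlinear, so it can be sought without assumptions about dark matter or stars. For mass $m_a$ and interaction $g\,a\,\mathbf E\cdot\mathbf B$, with $g\equiv g_{a\gamma\gamma}$, the four-photon Lagrangian in Heaviside–Lorentz natural units is

$$
\mathcal L_4=c_1\mathcal F^2+\mathcal G\,c_2\,\mathcal G,\qquad \mathcal F=\tfrac12(\mathbf E^2-\mathbf B^2),\qquad \mathcal G=\mathbf E\cdot\mathbf B, \tag{1}
$$

$$
c_1=\tfrac47c_E,\qquad c_2(q)=c_E+\frac{g^2}{2(m_a^2-q)},\qquad c_E=\frac{14\alpha^2}{45m_e^4}=1.165\times10^{-29}\ {\rm m^3/J}. \tag{2}
$$

Here $q$ is the squared four-momentum carried by $\mathcal G$. The terms in $c_E$ are the Euler–Heisenberg (EH) interaction of QED [2].

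Building on Ref. [3], Bogorad, Hook, Kahn and Soreq [4] proposed to measure Eq. (1) by pumping two modes of a superconducting radiofrequency (SRF) cavity and reading out a third. Sauls and Ueki later showed that the nonlinear Meissner current in the wall drives the same mode and overwhelms the signal at attainable quality factors [5]. Separate emitter and receiver cavities [6] avoid this problem only for ALPs light enough to propagate between them. They are blind to heavier ALPs and to the EH term. At optical frequencies, Arakcheev *et al.* have proposed two crossed Fabry–Pérot resonators [7], and Mehdi, Hope and Haine have noted that two overlapping cavities would avoid mirror effects [8].

In this Letter we show that the much larger powers available with superconductors can be used if each of the *four* waves has its own pair of mirrors. Two resonators are not enough at the isolation considered below. We compute the signal, bound the remaining wall background, and prove a limit on what any other beam geometry could gain. The sensitivities are projections, and the required hardware has not been demonstrated.

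*Detection strategy.* We place four Fabry–Pérot resonators on the body diagonals of a box,

$$
\begin{aligned}
\mathbf n_1&=(\nu_x,\nu_y,\nu_z), & \mathbf n_2&=(\nu_x,-\nu_y,-\nu_z),\\
\mathbf n_3&=(\nu_x,-\nu_y,\nu_z), & \mathbf n_4&=(\nu_x,\nu_y,-\nu_z).
\end{aligned}\tag{3}
$$

These unit vectors satisfy $\mathbf n_1+\mathbf n_2=\mathbf n_3+\mathbf n_4$, the phase-matching condition familiar from three-beam laser collisions [9]. Resonators 1–3 are pumped, and resonator 4 is tuned to $\omega_4=\omega_1+\omega_2-\omega_3$.

The frequencies differ from a common value $\omega$ by a few MHz. They are chosen so that no pump is resonant in another resonator and no other third-order product, such as $2\omega_1-\omega_3$, equals $\omega_4$.

Each resonator holds a fundamental Gaussian mode with waist $w_0$ and an electric antinode at the origin. Its mirrors are a distance $d$ from the origin. The spot size $w$ on a mirror, the one-way circulating power $P$ and the peak mirror field $B_0$ obey

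$$
w^2=w_0^2+\frac{4d^2}{\omega^2w_0^2},\qquad P=\frac{\pi}{16}w^2B_0^2 . \tag{4}
$$

We take $\nu_x^2=\nu_y^2=1/8$, $\nu_z^2=3/4$, $\omega w_0=24$ and $\omega d=1100$, so that $\omega w=94.8$. Neighboring axes are $41.4^\circ$ apart. Mirrors of radius $4w$ subtend a half-angle of $20.1^\circ$, so they do not touch, and their clipping loss is about $e^{-32}$.

*Signal strength.* Write the field as ${\rm Re}\sum_j\mathbf E_je^{-i\omega_jt}$, and multiply the reference profile $\mathbf E_4$ by a slowly varying amplitude $z$. The time average of $\int d^3x\,\mathcal L_4$ contains $\Lambda z^*+{\rm c.c.}$, where

$$
\Lambda=\frac18\int d^3x\sum_{(ij)(kl)}\left[c_1\mathcal F_{ij}\mathcal F_{kl}+\mathcal G_{ij}\,c_2\,\mathcal G_{kl}\right]. \tag{5}
$$

Here $\mathcal F_{ij}=\mathbf E_i\cdot\mathbf E_j-\mathbf B_i\cdot\mathbf B_j$ and $\mathcal G_{ij}=\mathbf E_i\cdot\mathbf B_j+\mathbf B_i\cdot\mathbf E_j$, with fields 3 and 4 complex conjugated. The sum runs over $(12)(34)$, $(13)(24)$ and $(14)(23)$, which are the $s$, $t$ and $u$ channels.

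If the reference profile stores energy $U$ and dissipates power $P_{\rm diss}$, then $\dot z=i\omega_4\Lambda/U-\Gamma z/2$. A critically coupled port gives $\Gamma=2P_{\rm diss}/U$ and extracts power $P_{\rm diss}|z|^2$. The steady output photon flux is therefore

$$
\dot N=\frac{\omega_4|\Lambda|^2}{P_{\rm diss}} . \tag{6}
$$

We normalize the reference profile to the same $P$ as the pumps. Then $P_{\rm diss}=2\delta_sP$, where $\delta_s$ is the signal loss per reflection. The ohmic part of this loss is $4R_s/Z_0$, with $R_s$ the surface resistance and $Z_0=377\,\Omega$.

*Four-wave amplitudes: heavy and light ALPs.* Let $\chi_j$ be the polarization angle of wave $j$, measured about $\mathbf n_j$ from $\hat{\mathbf x}\times\mathbf n_j$. Evaluating Eq. (5), as shown in the Supplemental Material (SM), gives

$$
\Lambda=\frac{2P^2}{7\sqrt\pi\,w_0}\,\frac{\mathcal M}{\omega^4}, \tag{7}
$$

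$$
\mathcal M=\sum_{q=s,t,u}q^2\left[c_1\cos\chi_{ij}\cos\chi_{kl}+c_2(q)\sin\chi_{ij}\sin\chi_{kl}\right], \tag{8}
$$

where $\chi_{ij}=\chi_i+\chi_j$ and $(s,t,u)=(\frac72,-\frac12,-3)\,\omega^2$. This holds at leading order in $1/\omega w_0$ for all masses with $|m_a^2-s|\gg\omega/w_0$. Three settings of $(\chi_1,\chi_2,\chi_3,\chi_4)$ are useful.

- **QED.** The setting $(0,\frac\pi2,0,\frac\pi2)$ gives $\mathcal M_{\rm EH}=c_E(s^2+u^2)-c_1t^2=21.1\,c_E\omega^4$. We call the corresponding coupling $\Lambda_{\rm QED}$.
- **Heavy ALPs.** The setting $(0,\chi,0,-\chi)$ with $\sin^2\chi=344/935$ cancels the EH term. For $m_a\gg\omega$ it leaves $|\mathcal M|=C_\infty g^2\omega^4/2m_a^2$, with $C_\infty=7.82$.
- **Light ALPs.** The setting $(0,\chi,\frac\pi2,\chi-\frac\pi2)$ with $\sin^2\chi=63/269$ also cancels the EH term. For $m_a\ll\omega$ it leaves $|\mathcal M|=C_0g^2\omega^2/2$, with $C_0=3.38$.

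Cancelling the EH amplitude was proposed in Ref. [4], and polarization was used to separate $c_1$ from $c_2$ in Refs. [7, 8].

*Wall background.* Any local cubic response of the surface current adds to $\Lambda$ a term that is linear in each of the four surface fields. Hence

$$
|\Lambda_{\rm wall}|\le\xi\int_{\rm mirrors}dS\,|\mathbf B_1||\mathbf B_2||\mathbf B_3||\mathbf B_4|, \tag{9}
$$

where $\xi$ is the largest norm of the response tensor on the mirrors. The response may be nonuniform, anisotropic, dispersive or lossy.

For the nonlinear Meissner current of Ref. [5], $\xi=3\theta\lambda_L/32B_c^2$ (see SM). The dimensionless coefficient $\theta$ depends on temperature and disorder. Niobium, with $\lambda_L=50$ nm and $B_c=0.2$ T, has $\xi/c_E=1.26\times10^{16}\,\theta$ m.

In a closed cavity with low-lying modes, all the fields in Eq. (9) are large at the same points. For the largest cavity of Ref. [4], the wall imitates a heavy ALP with

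$$
\left.\frac g{m_a}\right|_{\rm closed}\simeq3.3\times10^{3}\sqrt\theta\ \ {\rm GeV^{-1}eV^{-1}}. \tag{10}
$$

In our geometry only one field is large on each mirror. Let $\epsilon B_0$ bound the other three. The isolation $\epsilon$ is a property of the linear system, and it can be measured by driving one port at a time, including the readout port. A mirror's own field integrates to $\pi w^2B_0$, so the eight mirrors give

$$
|\Lambda_{\rm wall}|\le8\pi w^2\xi\,\epsilon^3B_0^4,\qquad
\frac{|\Lambda_{\rm wall}|}{\Lambda_{\rm QED}}\le192\,\frac{\xi w_0}{c_Ew^2}\,\epsilon^3 . \tag{11}
$$

This bound allows every point of every mirror to contribute in phase.

The third power is essential. With two resonators, as in Ref. [7], each mirror carries two of the four modes and the suppression is only $\epsilon^2$. The coefficient of $\epsilon^3$ in Eq. (11) is of order $10^{18}\theta$. At $\epsilon\sim10^{-7}$, the wall term would be about $10^4\theta$ times the QED signal with two resonators, and about $10^{-3}\theta$ times with four.

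*Expected sensitivity to ALPs.* We use the radiometer criterion at bandwidth $1/t_{\rm int}$,

$$
{\rm SNR}=\frac{\dot N\,t_{\rm int}}{\bar n+1}, \tag{12}
$$

where $\bar n$ is the thermal occupation of the signal mode and the added quantum accounts for phase-preserving amplification. We set the threshold at ${\rm SNR}=5$. Equations (6)–(8) then give

$$
g^{\rm lim}=\left[\frac{98\pi\,w_0^2\,\delta_s(\bar n+1)\,{\rm SNR}}{\omega P^3t_{\rm int}}\right]^{1/4}\times
\begin{cases}C_0^{-1/2}\,\omega, & m_a\ll\omega,\\[2pt] C_\infty^{-1/2}\,m_a, & m_a\gg\omega .\end{cases} \tag{13}
$$

Table I lists two realizations of the geometry.

**Table I.** Assumed parameters and the results of Eqs. (4)–(11). The pump loss per reflection is $\delta_p$.

| | Phase A | Phase B |
|---|---|---|
| $\omega/2\pi$ | 50 GHz | 10 GHz |
| $w_0$, $w$ | 2.29 cm, 9.04 cm | 11.45 cm, 45.2 cm |
| Length $2d$, mirror diameter | 2.1 m, 0.72 m | 10.5 m, 3.6 m |
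| $B_0$ | 0.10 T | 0.15 T |
| $P$ | $3.83\times10^9$ W | $2.15\times10^{11}$ W |
| $\delta_p$, $\delta_s$ | $10^{-9}$, $10^{-9}$ | $5.0\times10^{-10}$, $2.5\times10^{-11}$ |
| Heat load $6\delta_pP$ | 23 W at 1.2 K | 650 W at 1.5 K |
| $\bar n$ | 0.16 | 0.2 |
| $\Lambda_{\rm QED}$ | $2.83\times10^{-25}$ J | $1.79\times10^{-22}$ J |
| QED flux $\dot N$ | $3.1\times10^{-5}\ {\rm s^{-1}}$ | $1.8\ {\rm s^{-1}}$ |
| Bound on wall/QED amplitude | $6.8\times10^{18}\,\theta\epsilon^3$ | $1.4\times10^{18}\,\theta\epsilon^3$ |

*Phase A: A compact test of QED.* Kuhr *et al.* built an open niobium resonator with finesse $4.6\times10^9$ at 51 GHz, or a loss of $6.8\times10^{-10}$ per reflection [10]. They found that the loss saturates below 1.4 K. Their mirrors were 5 cm across and operated at low field. We assume a loss of $10^{-9}$ for larger mirrors at 0.1 T.

The EH signal then reaches threshold in 2.2 days. For $\theta=1$, the wall amplitude is less than a tenth of it if $\epsilon\le2.4\times10^{-7}$. Translating one resonator along its axis by a quarter wavelength removes the vacuum signal and provides a null test.

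*Phase B: Searching below the QED level.* We choose this phase for comparison with Phase 3 of Ref. [4]. That cavity dissipates 670 W at 1.5 K, has $103\ {\rm m^2}$ of wall, and has an rms pump amplitude of 0.15 T. Phase B dissipates 650 W at 1.5 K, has about $85\ {\rm m^2}$ of mirror, and has a peak mirror field of 0.15 T.

For the pump mirrors we use the standard niobium fit [11],

$$
R_{\rm BCS}=2\times10^{-4}\,\Omega\ \frac{\rm K}{T}\left(\frac f{1.5\,{\rm GHz}}\right)^2e^{-17.67\,{\rm K}/T}=45\ {\rm n}\Omega, \tag{14}
$$

and add a residual resistance of $2\ {\rm n}\Omega$. We assume that both values hold at the operating field.

The signal mirrors absorb almost no pump power, so they can be cooled to 0.1 K, where only the residual resistance remains. This is not possible when pumps and signal share a wall. The values of $\delta_s$ and $\bar n$ allow for a scattering loss of about $10^{-12}$ into a 1.5 K enclosure.

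One year of integration in either ALP setting gives

$$
g^{\rm lim}=\begin{cases}4.1\times10^{-11}\ {\rm GeV^{-1}}, & m_a\ll41\ \mu{\rm eV},\\[2pt] 6.6\times10^{-7}\ {\rm GeV^{-1}}\,(m_a/{\rm eV}), & m_a\gg41\ \mu{\rm eV}.\end{cases} \tag{15}
$$

By Eq. (11), the wall can imitate at most

$$
\left.\frac g{m_a}\right|_{\rm crossed}\le4.2\times10^4\sqrt\theta\,\epsilon^{3/2}\ {\rm GeV^{-1}eV^{-1}}\simeq13\,\epsilon^{3/2}\left.\frac g{m_a}\right|_{\rm closed}. \tag{16}
$$

The improvement over Eq. (10) is independent of $\theta$, and it exceeds $10^6$ already at $\epsilon=10^{-5}$. For $\theta=1$ and $\epsilon\le6\times10^{-8}$, the wall term lies below the threshold in Eq. (15).

The reach also exceeds that of a closed cavity with perfectly linear walls. The Phase 3 projection of Ref. [4] corresponds to $1.9\times10^{-6}\,{\rm GeV^{-1}}(m_a/{\rm eV})$. Recomputed with our more favorable Eqs. (6) and (12), it becomes $1.0\times10^{-6}\,{\rm GeV^{-1}}(m_a/{\rm eV})$. Phase B improves on both for $m_a\gtrsim50\ \mu$eV, after paying the cost of cancelling the EH term.

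*The limit at fixed power.* It is natural to ask how much better some other set of beams could do. The following result is proved in the SM.

**Theorem.** *Let $\mathbf E_1,\dots,\mathbf E_4$ be monochromatic solutions of the free Maxwell equations, with total incoming powers $\mathcal P_j$ and $\omega_1+\omega_2=\omega_3+\omega_4=\Omega$. Put $\bar\omega=(\omega_1\omega_2\omega_3\omega_4)^{1/4}$. For a contact interaction with $0\le c_1\le\frac7{12}c_2$,*

$$
|\Lambda|\le\frac{4c_2\bar\omega^2}{\Omega}\sqrt{\mathcal P_1\mathcal P_2\mathcal P_3\mathcal P_4}. \tag{17}
$$

*When $\omega_3=\omega_1$, the bound is sharp and is approached by head-on Gaussian beams. For the exchange of a massless ALP,*

$$
|\Lambda|\le\frac{g^2}{6\bar\omega}\sqrt{\mathcal P_1\mathcal P_2\mathcal P_3\mathcal P_4}. \tag{18}
$$

Equation (17) covers QED, heavy ALPs and their sum. It shows that dipole waves, which maximize the focal field [12], cannot outperform weakly focused beams in continuous operation. The theorem concerns free propagation and does not constrain waveguides or wavelength-sized cavities.

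A standing wave has $\mathcal P=2P$. At fixed frequency, power, loss and noise, no reshaping of the beams can therefore improve Eq. (15) by more than a factor of 13 for heavy ALPs or 8 for light ones. Removing the wall background thus costs about one order of magnitude in $g$ relative to an ideal experiment, and for $\theta\sim1$ it recovers more than nine.

---

# Supplemental Material

Here we give the comparisons quoted in the Letter, derive the vacuum and wall couplings, discuss the experimental requirements, and prove the theorem.

## Comparison with other proposals

The cavity of Ref. [4] is a cylinder of radius $R$, height $\ell=3.112R$ and volume $V$. Its pumps are ${\rm TE}_{011}$ and ${\rm TM}_{010}$, each with rms amplitude $E_0$, and its signal mode is ${\rm TM}_{020}$. For a signal profile of unit rms amplitude, the heavy-ALP form factor $K_\infty=0.18$ of that work gives

$$
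|\Lambda|=\frac{g^2K_\infty VE_0^3}{4m_a^2},\qquad P_{\rm diss}=\frac{\omega_sV}{2Q},\qquad \dot N=\frac{QVK_\infty^2E_0^6\,g^4}{8m_a^4}. \tag{S1}
$$

Its Phase 3 has $R=2$ m, $E_0=45$ MV/m, $Q=10^{12}$ and $\bar n=236$. With one year of integration, Eq. (12) gives $g/m_a=1.0\times10^{-6}\ {\rm GeV^{-1}eV^{-1}}$. Each pump stores $7.0\times10^5$ J, which at this $Q$ gives the quoted 670 W.

The Meissner current is equivalent to a surface Lagrangian $\zeta|\mathbf B|^4$, derived in the next section. On the side wall, $\mathbf B_1$ is axial with amplitude $0.967\sqrt2\,E_0\sin(\pi z/\ell)$. The other two fields are azimuthal, with amplitudes $E_0$ and 1. The cross term $4\zeta B_1^2B_2B_s$ gives

$$
|\Lambda_{\rm wall}|\simeq\frac\zeta4\,(0.967)^2E_0^3\,\frac{2V}R . \tag{S2}
$$

We have neglected the end caps, where $B_1^2$ carries a factor $(\pi/\omega_1\ell)^2=0.065$. Equating Eqs. (S1) and (S2) gives $g^2/m_a^2\simeq10.4\,\zeta/R$, which is Eq. (10).

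The optical design of Ref. [7] produces $5.1\times10^{-6}$ QED photons per second. The fluxes in Table I are $6$ and $3\times10^5$ times larger, also with noise near the quantum limit. The scheme of Ref. [8] reaches unit signal-to-noise ratio on the QED term in about a day. Both optical proposals are smaller than ours and closer to demonstrated technology.

At low masses, Eq. (15) is about 35 times below the ALPS II limit of $1.5\times10^{-9}\ {\rm GeV^{-1}}$ [13]. It does not surpass the design goal of that experiment, and we claim no advantage over light-shining-through-walls proposals there. Above about 0.1 meV it is weaker than the solar bound from CAST [14]. Our gain is in laboratory measurements of the contact interaction.

## Mode functions and couplings

**Plane waves.** Consider four plane waves with momenta $\mathbf k_j=\omega_j\mathbf n_j$ and complex amplitudes $\mathbf e_j$. We absorb the conjugation of waves 3 and 4 into $\mathbf e_3$ and $\mathbf e_4$.

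Energy and momentum conservation make the four points $\mathbf n_j$ affinely dependent, and hence coplanar. They therefore have a common component $\nu$ along some unit vector $\hat{\mathbf x}$. Define

$$
\mathbf a_j=\frac{\hat{\mathbf x}\times\mathbf n_j}{\sqrt{1-\nu^2}},\qquad \mathbf b_j=\mathbf n_j\times\mathbf a_j=\frac{\hat{\mathbf x}-\nu\mathbf n_j}{\sqrt{1-\nu^2}} .
$$

Direct multiplication gives $(\mathbf a_i\pm i\mathbf b_i)\cdot(\mathbf a_j\pm i\mathbf b_j)=\mathbf n_i\cdot\mathbf n_j-1$. The circular components $e_j^\pm=\mathbf e_j\cdot(\mathbf a_j\mp i\mathbf b_j)$ satisfy $\mathbf E_j\pm i\mathbf B_j=e_j^\pm(\mathbf a_j\pm i\mathbf b_j)$, so

$$
\mathcal F_{ij}\pm i\mathcal G_{ij}=(\mathbf n_i\cdot\mathbf n_j-1)\,e_i^\pm e_j^\pm . \tag{S3}
$$

In channel $q$ we have $(1-\mathbf n_i\cdot\mathbf n_j)(1-\mathbf n_k\cdot\mathbf n_l)=q^2/4\bar\omega^4$. The sum in Eq. (5) therefore equals $\mathcal M/4\bar\omega^4$, where

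$$
\mathcal M=\sum_qq^2\left[(c_1-c_2(q))\,Y_0+(c_1+c_2(q))\,Y_q\right], \tag{S4}
$$

$$
Y_0=\tfrac14\left(e_1^+e_2^+e_3^+e_4^++e_1^-e_2^-e_3^-e_4^-\right),\qquad
Y_q=\tfrac14\left(e_i^+e_j^+e_k^-e_l^-+e_i^-e_j^-e_k^+e_l^+\right).
$$

Unit linear polarizations have $e_j^\pm=e^{\mp i\chi_j}$, which gives Eq. (8).

**Gaussian modes.** The crossing region is much shorter than the Rayleigh length. Within it,

$$
\mathbf E_j=\sqrt{\frac{4P}{\pi w_0^2}}\ \hat{\mathbf e}_j\,e^{-|\mathbf n_j\times\mathbf x|^2/w_0^2}\left(e^{i\omega\mathbf n_j\cdot\mathbf x}+e^{-i\omega\mathbf n_j\cdot\mathbf x}\right). \tag{S5}
$$

Equation (3) gives $\sum_j|\mathbf n_j\times\mathbf x|^2=4\sum_a(1-\nu_a^2)x_a^2$. The product of the envelopes therefore integrates to $\pi^{3/2}w_0^3/8D$, where $D^2=\prod_a(1-\nu_a^2)$.

Of the sixteen products of travelling waves, only two are phase matched: the all-forward term and the all-backward term. The others are suppressed by at least $e^{-\omega^2w_0^2/7}$. Reversing all four waves preserves $\mathcal F_{ij}$ and changes the sign of $\mathcal G_{ij}$, so the two matched terms are equal. Thus

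$$
\Lambda=\frac28\left(\frac{4P}{\pi w_0^2}\right)^2\frac{\pi^{3/2}w_0^3}{8D}\,\frac{\mathcal M}{4\omega^4}=\frac{P^2\mathcal M}{8\sqrt\pi\,Dw_0\,\omega^4}. \tag{S6}
$$

With $D=7/16$ this is Eq. (7). A quarter-wave translation of one resonator multiplies the two terms by $\pm i$, so that they cancel.

The spread in $q$ is of order $\omega/w_0$, which justifies evaluating the ALP propagator at the central momenta away from its pole. As a check, for $\nu_y=0$ and small $\nu_x$, Eq. (S6) reproduces the sideband amplitude in Eq. (16) of Ref. [7].

**Cancelling the EH term.** Put $S=\sin^2\chi$. In the heavy setting, Eq. (8) becomes

$$
\mathcal M=\frac{c_E\omega^4}{28}(344-935S)-\frac{g^2S}2\left[\frac{s^2}{m_a^2-s}+\frac{u^2}{m_a^2-u}\right]. \tag{S7}
$$

In the light setting it becomes

$$
\mathcal M=\frac{c_E\omega^4}{28}(269S-63)+\frac{g^2}2\left[\frac{Ss^2}{m_a^2-s}-\frac{(1-2S)t^2}{m_a^2-t}-\frac{(1-S)u^2}{m_a^2-u}\right]. \tag{S8}
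$$

At the respective EH zeros, these give $C_\infty=86/11$ and $C_0=(7-S)/2$.

**Meissner coupling.** The screening current of Ref. [5] is $\mathbf j=-\lambda_L^{-2}(1-\theta A^2/A_c^2)\mathbf A$, with $A_c=B_c\lambda_L$. Its cubic part follows from the Lagrangian density $\theta A^4/4\lambda_L^2A_c^2$.

At first order in $\theta$ we insert the London profile $A=\lambda_LBe^{-x/\lambda_L}$ and integrate over depth. The result is $\zeta|\mathbf B|^4$, with $\zeta=\theta\lambda_L/16B_c^2$. Its four-wave part is

$$
\frac\zeta2\sum_{(ij)(kl)}(\mathbf B_i\cdot\mathbf B_j)(\mathbf B_k\cdot\mathbf B_l),
$$

so Eq. (9) holds with $\xi=3\zeta/2$.

## Stray fields and other requirements

Equation (11) holds for whatever $\epsilon$ is achieved. The following estimates of $\epsilon$ are orders of magnitude only.

The Gaussian tail of one mode at the nearest foreign mirror is about $10^{-8}B_0$. The field at a mirror's own rim is $10^{-7}B_0$, and only a small part of it diffracts toward another mirror.

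Surface errors are more restrictive. A height error $h$ multiplies the reflected wave by $1+2i\omega h$. Let $\sigma^2$ be the height variance per logarithmic interval of wavenumber. The power scattered per solid angle at angle $\vartheta$ is then about $2\omega^2\sigma^2P/(\pi\sin^2\vartheta)$.

A foreign mirror at distance $L$ has $L\sin\vartheta=d\sin\gamma$, where $\gamma$ is the angle between the axes. Adding the two mirrors of a resonator and dividing by the peak intensity $2P/\pi w^2$ gives a typical stray amplitude

$$
\epsilon\sim\frac{\sqrt2\,\omega\sigma w}{d\sin\gamma}\simeq0.2\,\omega\sigma . \tag{S9}
$$

For $\theta=1$, both phases need $\sigma\sim1$–$2$ nm at spatial periods of one to three wavelengths. This is an optical-quality finish. The mirrors of Ref. [10] had 10 nm roughness. We have taken no credit for absorbing baffles between the mirrors. The couplers must be mode matched, since a single iris would itself scatter. On the enclosure all four fields are stray, so its contribution is of fourth order in the stray amplitudes.

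Phase B resolves $3\times10^{-4}$ of $\Lambda_{\rm QED}$, so the polarization angles must be known to about $10^{-4}$ rad. The null angles must then be recomputed from the actual modes, including the known two-loop corrections to $c_1$ and $c_2$ [15]. These small shifts do not appreciably change $C_0$ or $C_\infty$.

We have also assumed that the resonators remain stable and locked at full power. The signal linewidth is 0.05 Hz in Phase A and 0.2 mHz in Phase B. The latter is similar to the linewidths assumed in Ref. [4]. Finally, our geometry does not suppress mixing by residual gas or free electrons in the crossing region, which must be removed separately.

## Proof of the limit at fixed power

The method of pairing waves by Cauchy–Schwarz and then integrating over circles comes from Foschi's proof of the sharp scalar restriction inequality on the sphere [16]. Here we must also handle polarization, unequal frequencies and the weight supplied by the vertex.

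Write $\mathbf E_j=\int d^2n\,\mathbf f_j(\mathbf n)e^{i\omega_j\mathbf n\cdot\mathbf x}$, with $\mathbf f_j\perp\mathbf n$. By density it suffices to treat smooth $\mathbf f_j$. The outgoing far field has amplitude $2\pi|\mathbf f_j|/\omega_jr$, so $\mathcal P_j=2\pi^2\|\mathbf f_j\|_2^2/\omega_j^2$. Normalize $\|\mathbf f_j\|_2=1$. Equations (5) and (S4) then give

$$
\frac{\Lambda}{\sqrt{\mathcal P_1\mathcal P_2\mathcal P_3\mathcal P_4}}=\frac1{16\pi}\int d\Sigma\,\mathcal M,\qquad d\Sigma=\delta^3(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)\prod_jd^2n_j . \tag{S10}
$$

Put $\tau=-t\ge0$ and $\eta=-u\ge0$, so that $s=\tau+\eta$. Let $f_j=|\mathbf f_j|$, and for any weight $W$ define $T_{1234}[W]=\int d\Sigma\,Wf_1f_2f_3f_4$.

**Step 1: Polarizations.** For unit polarization vectors, the numbers $p_j^\pm=|e_j^\pm|/\sqrt2$ satisfy $(p_j^+)^2+(p_j^-)^2=1$. Therefore

$$
\begin{aligned}
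|Y_0|+|Y_s|&\le(p_1^+p_2^++p_1^-p_2^-)(p_3^+p_4^++p_3^-p_4^-)\le1,\\
|Y_t|+|Y_u|&\le(p_1^+p_2^-+p_1^-p_2^+)(p_3^+p_4^-+p_3^-p_4^+)\le1 .
\end{aligned}
$$

By permutation, any two of the four $|Y|$ sum to at most 1. Either all four are at most $\frac12$, or one equals $\frac12+y$ and the rest are at most $\frac12-y$, with $0<y\le\frac12$. By linearity in $y$, a nonnegative combination of them is bounded by the larger of two numbers: half the sum of the coefficients, and the largest coefficient.

Let $\Theta$ be the center-of-mass scattering angle, so that $s^2+t^2+u^2=s^2(3+\cos^2\Theta)/2$. For $0\le c_1\le\frac7{12}c_2$, Eq. (S4) gives

$$
|\mathcal M|\le\max\{c_2(s^2+t^2+u^2),\ \tfrac{19}{12}c_2s^2\}\le2c_2\mathcal W, \tag{S11}
$$

where

$$
\mathcal W=s^2\left[\frac{3+\cos^2\Theta}4+\frac{\sin^4\Theta}{24}\right]=\frac{s^2}{24}\left(19+4\cos^2\Theta+\cos^4\Theta\right). \tag{S12}
$$

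For a massless ALP, $c_1=0$ and $c_2(q)=-g^2/2q$. The $Y_0$ term then vanishes because $s+t+u=0$, and the same argument gives $|\mathcal M|\le g^2s/2$.

By Eq. (S10), the theorem's two inequalities follow from

$$
T_{1234}[\mathcal W]\le\frac{32\pi\bar\omega^2}\Omega,\qquad T_{1234}[s]\le\frac{16\pi}{3\bar\omega}. \tag{S13}
$$

**Step 2: Reduction to two waves.** Fix the total momentum $\mathbf K$, and hence $s=\Omega^2-K^2$. Let $\mathbf v_{12}$ and $\mathbf v_{34}$ be the directions of photons 1 and 3 in the rest frame of $(\Omega,\mathbf K)$. Then $\cos^m\Theta=\mathbf v_{12}^{\otimes m}\cdot\mathbf v_{34}^{\otimes m}$.

All coefficients in the last form of Eq. (S12) are positive. Thus $T_{1234}[\mathcal W]=\int d^3K\,\Phi_{12}\cdot\Phi_{34}$, with

$$
\Phi_{12}(\mathbf K)=\frac s{\sqrt{24}}\int d^2n_1d^2n_2\,\delta^3(\mathbf K-\mathbf k_1-\mathbf k_2)\,f_1f_2\left(\sqrt{19},\ 2\mathbf v_{12}^{\otimes2},\ \mathbf v_{12}^{\otimes4}\right).
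$$

Cauchy–Schwarz gives $T_{1234}^2\le T_{1212}T_{3434}$. The same holds for the weight $s$. Since the bounds in Eq. (S13) factorize in the same way, we may assume $f_3=f_1$, $f_4=f_2$, $\omega_3=\omega_1$ and $\omega_4=\omega_2$.

We shall use the identity

$$
\int d^2n\,d^2n'\,\delta^3(\mathbf Q-\omega\mathbf n+\omega'\mathbf n')\,F=\frac{2\pi}{\omega\omega'|\mathbf Q|}\,\langle F\rangle, \tag{S14}
$$

where $\langle F\rangle$ is the average over rotations about $\mathbf Q$. The integral vanishes if the constraint has no solution.

**Step 3: Splitting the weight.** Choose units with $4\omega_1\omega_2=1$, so that $s\le1$. We must show $T_{1212}[\mathcal W]\le8\pi/\Omega$. Since $\sin^2\Theta=4\tau\eta/s^2$,

$$
\mathcal W=W_t+W_u,\qquad W_t=2\tau^2-\frac{\tau^3}{\tau+\eta},\qquad W_u=2\eta^2-\frac{\eta^3}{\tau+\eta}+\frac{2\tau^2\eta^2}{3(\tau+\eta)^2}. \tag{S15}
$$

Both parts are nonnegative. Define the mean directions $\mathbf m_j=\int d^2n\,f_j^2\,\mathbf n$, which satisfy $|\mathbf m_j|\le1$.

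**Step 4: The $t$ channel.** Fix $\mathbf n_1$ and $\mathbf n_3$. Then $\mathbf Q=\mathbf k_1-\mathbf k_3=\mathbf k_4-\mathbf k_2$ has $Q^2=\tau$. On the circle in Eq. (S14), $\langle\mathbf k_4\rangle=\mathbf Q/2$, and $\mathbf k_1\cdot\mathbf Q=\tau/2$. Hence $\eta=\frac12-2\mathbf k_1\cdot\mathbf k_4$ has mean $(1-\tau)/2$.

Because $W_t$ is concave in $\eta$,

$$
\langle W_t\rangle\le\frac{2\tau^2}{1+\tau}\le\frac{\tau^{3/2}}\Omega .
$$

For the last inequality, note that $\sqrt\tau\le2\min(\omega_1,\omega_2)\le1$. On this range $2\sqrt\tau/(1+\tau)$ increases to the value $1/\Omega$.

Now apply Cauchy–Schwarz to the pairs $f_1(\mathbf n_1)f_1(\mathbf n_3)$ and $f_2(\mathbf n_2)f_2(\mathbf n_4)$. By Eq. (S14), the first squared factor is at most

$$
\frac{2\pi}{\omega_2^2\Omega}\int d^2n_1d^2n_3\,\tau f_1^2(\mathbf n_1)f_1^2(\mathbf n_3)=\frac{4\pi\omega_1^2}{\omega_2^2\Omega}\left(1-|\mathbf m_1|^2\right).
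$$

The second follows by exchanging 1 and 2. Therefore

$$
T_{1212}[W_t]\le\frac{4\pi}\Omega\sqrt{(1-|\mathbf m_1|^2)(1-|\mathbf m_2|^2)} . \tag{S16}
$$

**Step 5: The $u$ channel.** Fix $\mathbf n_1$ and $\mathbf n_4$, so that $\eta=(1-\mathbf n_1\cdot\mathbf n_4)/2$. Now $\mathbf Q=\mathbf k_1-\mathbf k_4$ has $Q^2=\Omega^2-1+\eta\ge\Omega^2\eta$, because $\Omega\ge1$.

The pair $(\mathbf k_3,\mathbf k_2)$ is the pair $(\mathbf k_1,\mathbf k_4)$ rotated about $\mathbf Q$ by an angle $\phi$. Hence $\tau=\tau_{\max}\sin^2(\phi/2)$, and $s\le1$ requires $\tau_{\max}\le1-\eta$. Since $W_u$ increases with $\tau$, we may set $\tau_{\max}=1-\eta$.

With $v=\sqrt\eta$, the required averages are $\langle s^{-1}\rangle=1/v$ and $\langle s^{-2}\rangle=(1+v^2)/2v^3$. They give

$$
\langle W_u\rangle\le2v^4-v^5+\frac{v^4}3(2-3v+v^3)=v^3\left[1-\frac{(1-v)^3(3+v)}3\right]\le\eta^{3/2}.
$$

Apply Cauchy–Schwarz to the pairs $(1,4)$ and $(3,2)$. The two factors are equal, so

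$$
T_{1212}[W_u]\le\frac{8\pi}\Omega\int d^2n_1d^2n_4\,\eta f_1^2(\mathbf n_1)f_2^2(\mathbf n_4)=\frac{4\pi}\Omega(1-\mathbf m_1\cdot\mathbf m_2). \tag{S17}
$$

Finally, $|\mathbf m_1||\mathbf m_2|+\sqrt{(1-|\mathbf m_1|^2)(1-|\mathbf m_2|^2)}\le1$. The sum of Eqs. (S16) and (S17) is thus at most $8\pi/\Omega$, which proves Eq. (17).

**Step 6: The massless ALP.** Split $s=\tau+\eta$ and use the same two pairings, with $Q^2\ge\eta$ in the second. Writing $D_{ij}=\int d^2n\,d^2n'\,|\mathbf n-\mathbf n'|f_i^2(\mathbf n)f_j^2(\mathbf n')$, we obtain

$$
T_{1212}[s]\le\frac{2\pi}{\sqrt{\omega_1\omega_2}}\left(\sqrt{D_{11}D_{22}}+D_{12}\right)\le\frac{4\pi}{\sqrt{\omega_1\omega_2}}\,\frac{D_{11}+2D_{12}+D_{22}}4 .
$$

The last fraction is the mean distance between two independent points drawn from the density $(f_1^2+f_2^2)/2$. It is at most $4/3$, because

$$
|\mathbf n-\mathbf n'|=\frac43-\sum_{l\ge1}\frac{4P_l(\mathbf n\cdot\mathbf n')}{(2l-1)(2l+3)}
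$$

and each Legendre kernel is positive semidefinite. This proves Eq. (18).

**Step 7: Sharpness.** Take waves 1 and 3 to be one Gaussian beam. Take waves 2 and 4 to be an oppositely directed Gaussian beam with the same focus and Rayleigh length $z_R$, and with orthogonal linear polarization.

As $z_R\to\infty$, paraxial corrections vanish and Eq. (5) becomes $\Lambda=c_2\int d^3x\,|\mathbf E_1|^2|\mathbf E_2|^2$. With $w_j^2(z)=2z_R(1+z^2/z_R^2)/\omega_j$,

$$
\Lambda\to4c_2\mathcal P_1\mathcal P_2\int\frac{2\,dz}{\pi\,[w_1^2(z)+w_2^2(z)]}=\frac{4c_2\,\omega_1\omega_2}\Omega\,\mathcal P_1\mathcal P_2 .
$$

This is the right-hand side of Eq. (17). ∎
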